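# Exact Re-entrant Phase Boundary of Weakly Propelled Run-and-Tumble Particles with Attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of hard-core run-and-tumble particles on a square lattice show that a nearest-neighbor attraction $J$ can first destroy motility-induced phase separation and then restore it. We derive such a re-entrance analytically for the same model, in the hydrodynamic limit of weak propulsion, with no mean-field closure and no expansion in $J$. Interfaces along a lattice diagonal obey an exact equal-area rule involving only the pressure and the self-diffusion coefficient of the passive lattice gas. We prove that, as a function of the vacancy fugacity, the self-diffusion term is independent of $J$ through second order. It follows that at large activity $\Lambda$ attraction lowers the coexisting liquid density by $4(e^J-1)z_0^2+o(z_0^2)$, where $z_0=2(\pi-1)/(3\Lambda)$. At a suitable fixed density, the system is therefore phase separated, then mixed, then phase separated again as $J$ grows. The hydrodynamic equations rest on the standard local-equilibrium description; the binodal and its re-entrance are proved from them.

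## I. Introduction

Self-propelled particles that obstruct one another can split into a dense and a dilute phase. This is motility-induced phase separation (MIPS) [1]. Adding an attraction might be expected to help, but the two mechanisms can compete. For active Brownian particles, a re-entrance on varying the activity has been simulated and described by approximate theories [2,3]. On a lattice, motility can raise the attraction needed for phase separation [4].

Bhowmick, Mitra and Mohanty [5] recently found a re-entrance on varying the attraction itself. In their interacting run-and-tumble particle (IRTP) model, a moderate $J$ dissolves the MIPS state and a larger $J$ brings phase separation back. Their evidence is numerical, and the mechanism was left as a conjecture.

Analytical phase diagrams for lattice MIPS have so far concerned particles that interact by exclusion alone. Kourbane-Houssene *et al.* solved a weakly propelled model with particle swaps [6]. Without swaps, the exact hydrodynamics involves the self-diffusion coefficient [7,8]. The closest work to ours is that of Mason, Jack and Bruna [9], who computed binodals for two propulsion directions at $J=0$. Related exclusion models are treated in Refs. [10–12]. With a nearest-neighbor attraction, the local equilibrium is no longer a product measure, and the transport coefficients have no known closed form.

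In this article, we show that the dependence of the phase boundary on $J$ can nevertheless be found exactly. We work with the IRTP rules in the limit of weak propulsion and rare tumbling, and obtain the coexistence conditions for every $J$. At large activity we determine both binodals and prove that the dense one is re-entrant. The mechanism is the binding of vacancies into pairs, which changes the density of the liquid without changing its transport at the same order.

Section II defines the model, and Sec. III relates its phase separation to passive self-diffusion. Section IV contains the main results and their proofs. Section V treats the dilute side and the spinodal. We discuss the scope of the results in Sec. VI and conclude in Sec. VII.

## II. The Model

Each site of a periodic square lattice holds at most one particle, $n_{\mathbf i}\in\{0,1\}$. A particle points along one of the four lattice unit vectors $\mathbf e_a$. The energy is
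$$
H=-J\sum_{\langle \mathbf{ij}\rangle}n_{\mathbf i}n_{\mathbf j},\qquad J\ge0,
$$
with each bond counted once. A particle hops to an empty neighboring site at rate $\min(1,e^{-\Delta H})$ along its orientation, and at $p$ times this rate in each other direction. At rate $\omega$ it tumbles to one of the other three orientations, chosen uniformly. Two limits are important here.

*$p=1$ case.* The positions follow the passive Kawasaki dynamics. We write $\mu$ for the chemical potential, $\rho$ for the density and $P$ for the pressure, so that $dP=\rho\,d\mu$. The passive dynamics has a collective mobility $\sigma$ and a self-diffusion coefficient $D_s$, and we set
$$
K=\rho D_s .
$$
For $J>J_c^*=2\ln(1+\sqrt2)$, no single phase has a density in the range [13]
$$
|2\rho-1|<\left[1-\sinh^{-4}(J/2)\right]^{1/8}. \tag{1}
$$

*$p\to1$ case.* The rates of a hop along $\mathbf e_a$ and of its reverse have the ratio $e^{-\Delta H+F}$, where $F=-\ln p$. Propulsion thus acts as a force $F\mathbf e_a$. Orientations relax at the rate $\tilde\omega=4\omega/3$. We let $F,\omega\to0$ at a fixed activity
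$$
\Lambda=\frac{F^2}{2\tilde\omega}=\frac{3(\ln p)^2}{8\omega},
$$
and observe lengths of order $F^{-1}$ and times of order $F^{-2}$. The attraction is not rescaled.

## III. Relation between Phase Separation and Self-Diffusion

On these scales we use the standard description of weakly driven diffusive systems: local equilibrium, with currents given by linear response [14,15].

Let $f_a$ be the local fraction of particles with orientation $a$, and let $\mathbf m=\sum_af_a\mathbf e_a$. At $F=\omega=0$, orientations are independent labels that do not affect the motion. Their chemical potentials are $\mu_a=\mu+\ln f_a$.

The Onsager matrix $M_{ab}$ is half the growth rate, per site, of the covariance of the total displacements of species $a$ and $b$ along an axis. The labels of two distinct particles equal $(a,b)$ with probability $f_af_b$. For one particle counted twice, the probability is $f_a\delta_{ab}$. Averaging over labels therefore gives exactly
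$$
M_{ab}=\sigma f_af_b+K(f_a\delta_{ab}-f_af_b),
$$
as for colored exclusion processes [16]. The currents are $\mathbf j_a=-\sum_bM_{ab}(\nabla\mu_b-F\mathbf e_b)$, and the slow tumbles enter as a source. With $\mathbf j=\sum_a\mathbf j_a$,
$$
\begin{aligned}
\partial_t(\rho f_a)+\nabla\cdot\mathbf j_a&=-\tilde\omega\rho\,(f_a-\tfrac14),\\
\mathbf j_a&=f_a\mathbf j-K\left[\nabla f_a-Ff_a(\mathbf e_a-\mathbf m)\right],\\
\mathbf j&=-\sigma(\nabla\mu-F\mathbf m).
\end{aligned}\tag{2}
$$
At $J=0$ these have the form established for active exclusion processes [7–9].

As usual, $\sigma$ and $K$ are taken to be positive and continuous in $\mu$, apart from a finite jump at the passive transition. Across such a jump, $\mu$, $f_a$ and the normal currents are continuous. Positivity of $D_s$ is proved in Ref. [17], and its smoothness on $0\le\rho\le1$ at $J=0$ in Ref. [18]. This hydrodynamic description is the one input that we do not prove.

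Consider a stationary profile that varies along a unit vector $\mathbf n$. It may lie on a ring, or on the line with $\mu$ and the currents bounded. Put $T=\sum_a(\mathbf e_a\cdot\mathbf n)(\mathbf j_a\cdot\mathbf n)$. Equation (2) gives $T'=-\tilde\omega\rho\,\mathbf m\cdot\mathbf n$, and hence
$$
\left(P+FT/\tilde\omega\right)'=-(\rho/\sigma)\,\mathbf j\cdot\mathbf n .
$$
The current $\mathbf j\cdot\mathbf n$ is constant and the bracket is periodic or bounded, so the current vanishes. Thus $P+FT/\tilde\omega$ equals a constant $P_*$. In a uniform phase $T=KF/2$, so coexisting phases share the value of
$$
\Pi=P+\Lambda K. \tag{3}
$$
The second term is the lattice counterpart of the swim pressure [19].

The equations close when $\mathbf n=(1,1)/\sqrt2$, because every orientation then has $\mathbf e_a\cdot\mathbf n=\pm1/\sqrt2$. We call these profiles *diagonal*. They are the relevant ones in a long diagonal strip that is many sites wide but narrow compared with $F^{-1}$.

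Let $u=\sqrt2\,\mathbf m\cdot\mathbf n\in[-1,1]$, and let a dot denote the derivative with respect to $F\,\mathbf r\cdot\mathbf n/\sqrt2$. The two constants of motion give
$$
\dot\mu=u,\qquad P+\Lambda K(1-u^2-\dot u)=P_* . \tag{4}
$$
Conversely, a solution of Eq. (4) with $|u|\le1$ gives a stationary state with $f_a=(1\pm u)/4$.

In the variable $W=e^\mu$, Eq. (4) is Newton's equation $\ddot W=W(\Pi-P_*)/(\Lambda K)$. Its energy integral is
$$
\tfrac12e^{2\mu}u^2-G(\mu)=\text{const},\qquad G(\mu)=\int^{\mu}e^{2\mu'}\,\frac{\Pi-P_*}{\Lambda K}\,d\mu' . \tag{5}
$$
An interface joins two minima of $G$ of equal height, with $G$ higher in between. The gas and liquid therefore satisfy
$$
\Pi(\mu_-)=\Pi(\mu_+)=P_*,\qquad \int_{\mu_-}^{\mu_+}\frac{e^{2\mu}}{K}\,(\Pi-P_*)\,d\mu=0 . \tag{6}
$$
This is an equal-area rule of the generalized type introduced in Ref. [20] and used in Refs. [6,9]. Here it holds for four orientations and every $J$, with no gradient expansion. A long system whose mean density lies between the two densities $\rho_\pm$ has a phase-separated state, with volumes fixed by the lever rule.

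## IV. Results

### A. Self-diffusion near close packing

A set $V$ of vacancies has Gibbs weight $z^{|V|}$ times $e^J$ for each adjacent pair, where $z=e^{-\mu-4J}$. For small $z$ the Mayer series converges and gives
$$
P=-\ln z-2J+z+O(z^2),\qquad v\equiv1-\rho=z+(4e^J-5)z^2+O(z^3). \tag{7}
$$
The attraction enters $v$ at second order. It does not enter $K$ at that order.

**Proposition.** *There is a constant $g$, independent of $J$, such that for every fixed $J\ge0$,*
$$
K=\kappa z\,[1+gz+o(z)],\qquad \kappa=\frac1{\pi-1}. \tag{8}
$$

The reason is that the Gibbs weight times the Metropolis rate equals the smaller of the initial and final weights. On the square lattice, a second vacancy cannot neighbor both ends of a hop. The equilibrium fluxes of two vacancies are therefore independent of $J$. To turn this observation into Eq. (8), we must control the long-range backflow around the tagged particle. We do so with matching Dirichlet and Thomson bounds.

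*Proof.* We use two standard properties of the Gibbs measure at small $z$ [21].

- (P1) Any $n$ given sites are all vacant with probability at most $(ze^{4J})^n$.
- (P2) The truncated correlation of the vacancy indicators $\eta_y$ at $n$ distinct sites, summed in modulus over $n-1$ of the sites, is $O(z^n)$.

*Step 1: variational bounds.* Place the tagged particle at the origin. A vacancy moves on a graph $\mathcal G_1$ with vertices $\mathbb Z^2\setminus\{0\}$. Its edges are the lattice bonds and two extra edges joining $s$ to $-s$, where $|s|=1$. Crossing $s\to-s$ represents a jump of the tagged particle by $s$, which shifts all other vacancies by $-s$.

For a directed edge $m:x\to x'$, let $s_m$ be this jump, with $s_m=0$ on lattice bonds. Let $S_m$ be the first component of $s_m$. Call the other vacancies *spectators* and denote their set by $R$. Let $\mathbb 1_m(R)$ indicate that $R$ avoids the origin and the two exchanged sites. With $R$ drawn from the Gibbs measure, define
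$$
\langle X,Y\rangle=\tfrac12\sum_m\mathbb E\left[\mathbb 1_mX_m(R)Y_m(R)\right],
$$
$$
\nabla_m\psi(R)=\psi\big((R-s_m)\cup\{x'\}\big)-\psi\big(R\cup\{x\}\big).
$$

Spohn's variational formula [17] states that $2D_s$ is the infimum, over local functions $\psi$, of the equilibrium mean of $(S+\nabla\psi)^2$ summed over moves with their rates. Let $k$ and $k'$ count the spectators next to the two exchanged sites. The weight of the moving vacancy times the rate is $zw_m$, where $w_m=e^{J\min(k,k')}$. Hence
$$
K/z=\inf_\psi\|\sqrt w\,(S+\nabla\psi)\|^2 .
$$
Note that $1\le w\le e^{3J}$, and that $w_m=1$ unless at least two spectators adjoin the move.

Let $X=S+\nabla\psi$, and let $Y$ be orthogonal to all gradients. For any local $\psi'$,
$$
\|X+\nabla\psi'\|^2=\|X\|^2+2\langle X-Y,\nabla\psi'\rangle+\|\nabla\psi'\|^2\ge\|X\|^2-\|X-Y\|^2 .
$$
Therefore
$$
\|X\|^2-\|X-Y\|^2\le K/z\le\|\sqrt w\,X\|^2 . \tag{9}
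$$
The same bounds hold for norm limits of such $X$.

*Step 2: the trial gradient.* Without spectators, the minimization is a resistor problem. Its solution $A=S+\nabla\varphi$ is a square-summable, divergence-free flow on $\mathcal G_1$. The function $\varphi$ is odd in the first coordinate, and we set $\varphi(0)=0$.

On the full lattice, the resistance between $(1,0)$ and $(-1,0)$ is $2-4/\pi$ [22]. By symmetry, deleting the origin removes a parallel resistance $2$, which leaves $\pi-2$. Adding the extra edge in series gives the known correlation factor $\frac12\sum_mA_m^2=\kappa$. The flow $A$ equals $\kappa$ on the horizontal extra edge and vanishes on the vertical one.

Take
$$
\psi(V)=\sum_{y\in V}\varphi(y)+\sum_{\{y,y'\}\subset V}\chi(y,y'),
$$
with $\chi$ symmetric and finitely supported. Apart from terms that need two spectators in a fixed finite set,
$$
X_m=A_m+\sum_{y\in R}B_m(y),
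$$
$$
B_m(y)=\varphi(y-s_m)-\varphi(y)+\chi(x',y-s_m)-\chi(x,y).
$$

We define the sum over $\varphi$ by approximating $\varphi$ with finitely supported odd functions whose gradients converge in $\ell^2$. For these, the sum equals $\sum_y(\eta_y-v)[\varphi(y-s_m)-\varphi(y)]$, which converges in mean square by (P2). Thus $X$ is admissible in Eq. (9).

By (P1) and (P2), correlations between distinct sites and the events with $w\ne1$ contribute $O(z^2)$. Hence both $\|X\|^2$ and $\|\sqrt wX\|^2$ equal $\kappa+zQ(\chi)+O(z^2)$, where
$$
Q(\chi)=\tfrac12\sum_m\Big\{-n_mA_m^2+\sum_y\left[2A_mB_m(y)+B_m(y)^2\right]\Big\}.
$$
Here $y$ runs over the sites allowed by $\mathbb 1_m$, and $n_m$ is the number of forbidden sites. In the linear term, $\sum_y[\varphi(y-s_m)-\varphi(y)]$ stands for its limiting value $2\varphi(s_m)$. The functional $Q$ does not contain $J$.

*Step 3: the trial flow.* A function $h$ on plaquettes defines a divergence-free flow $\operatorname{curl}h$, whose value on a bond is the difference of $h$ across it. Given a set $U$ of sites, link two plaquettes if they share a site of $U$. Replace $h$ by its average on each linked cluster, and call the result $h^U$. Then $\operatorname{curl}h^U$ vanishes on every bond that touches $U$. We use this device twice; by (P1), all clusters are finite for small $z$.

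First, let $h$ be the height of a plaquette, and let $U$ be the union of the $3\times3$ blocks centered on spectators. The resulting flow is translation covariant, and it is the unit horizontal flow away from spectators. Define $Y^{(1)}$ on the extra edge $s\to-s$ as the value of this flow from $0$ to $s$. These four values sum to zero. They vanish unless the ring of eight sites around the origin is free of spectators. We can therefore complete $Y^{(1)}$ by a flow on that ring, linear in the four values, so that its divergence vanishes.

Second, $A-\kappa Y^{(1)}(\emptyset)$ is a square-summable, divergence-free flow on lattice bonds. It equals $\operatorname{curl}h$ for a new function $h$ that is constant around the origin. Set
$$
Y^0(R)=\kappa Y^{(1)}(R)+\operatorname{curl}h^{R\cup\{0\}} .
$$
This field changes sign when a move is reversed and vanishes on blocked moves. For every $R$ it is divergence-free in the position of the moving vacancy. Summing by parts, and using translation invariance on the extra edges, gives $\langle Y^0,\nabla\psi\rangle=0$ for all local $\psi$.

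We have $Y^0(\emptyset)=A$. Put $B^0_m(y)=Y^0_m(\{y\})-A_m$. This vanishes unless $y$ is within a fixed distance of $m$. Away from the origin it is bounded by a multiple of the nearby differences of $h$, so it is square-summable.

The remainder $Y^0-A-\sum_{y\in R}B^0(y)$ vanishes on $m$ unless the clusters next to $m$ contain $n\ge2$ spectators. By (P1), this has probability at most $(Cz)^n$. The remainder is then bounded by a power of $n$ times the largest difference of $h$ within distance $Cn$, plus a power of $n$ on the ring and the extra edges. Its squared norm is therefore $O(z^2)$.

Regard $B$ and $B^0$ as antisymmetric functions on the edges $(m,y)$ of the graph $\mathcal G_2$ of two-vacancy configurations. With $\|\cdot\|_2$ the $\ell^2$ norm on this graph, we have shown that
$$
\|X-Y^0\|\le\sqrt z\,\|B-B^0\|_2+O(z). \tag{10}
$$

*Step 4: closing the gap.* Changing $\chi$ adds the gradient of any finitely supported function on $\mathcal G_2$ to $B$.

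We can also add to $B^0$ the flow around any closed walk on $\mathcal G_2$ in which the tagged particle has zero net displacement. To do so, run the walk in all configurations that have no further vacancy in a box containing the walk and its neighbors. All steps carry the same weight, so the increments of any $\psi$ telescope. The added field is thus orthogonal to gradients, and Eq. (10) remains valid.

These gradients and walks span a dense subspace of the square-summable antisymmetric functions. Indeed, suppose that $\Omega$ is orthogonal to all of them. Its circulation around a closed walk then depends only on the displacement of the tagged particle, and does so additively.

A unit displacement is produced as follows. One vacancy exchanges with the tagged particle and walks back around it, while the other, at $y$, takes one step. The circulation around this walk tends to zero as $y\to\infty$, because $\Omega\in\ell^2$. So all circulations vanish, and $\Omega$ is the gradient of a harmonic function of finite energy.

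The graph of ordered vacancy pairs is roughly isometric to $\mathbb Z^4$, where all such functions are constant. For graphs of bounded degree, this property is preserved by rough isometries [23]. Hence $\Omega=0$.

For any $\epsilon>0$ we can therefore choose $\chi$ and the walks, independently of $J$ and $z$, so that $\|B-B^0\|_2^2<\epsilon$. By Eqs. (9) and (10), every limit point of $(K/z-\kappa)/z$ as $z\to0$ lies in $[Q(\chi)-\epsilon,\,Q(\chi)]$, for every $J$. Since $\epsilon$ is arbitrary, the limit exists and is independent of $J$. ∎

### B. The liquid binodal

Define
$$
z_0=\frac{2(\pi-1)}{3\Lambda},\qquad v_J=z_0+\left[4e^J-\tfrac{13}4(2+g)\right]z_0^2 . \tag{11}
$$

**Theorem 1.** *Fix $J\ge0$ and let $\Lambda\to\infty$ in Eq. (2).*

*(a) There is a diagonal interface between a gas with $\rho_-\to0$ and a liquid with $1-\rho_+=v_J+o(\Lambda^{-2})$.*

*(b) For any fixed $\epsilon>0$, every stationary diagonal profile whose vacancy density falls below $v_J-\epsilon\Lambda^{-2}$ somewhere has a density that is uniform up to $o(\Lambda^{-2})$. It is exactly uniform if $K$ is continuously differentiable up to $z=0$.*

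*Proof.* Fix a small $\delta>0$. Choose a small $z_\delta$ such that the $o(z)$ term in Eq. (8) is at most $\delta z$ in modulus for $z\le z_\delta$. Let $\mu_\delta$ be the corresponding chemical potential.

For a reference fugacity $\zeta=O(\Lambda^{-1})$ with $P(\zeta)<P_*$, put
$$
t=\kappa\Lambda\zeta,\qquad d=P_*-P(\zeta),\qquad x=z/\zeta,\qquad x_\delta=z_\delta/\zeta,
$$
$$
b=\frac{P_*-\Pi}{\Lambda K},\qquad I(x)=\int_1^xb(x')\,x'^{-3}dx' .
$$
If $\zeta$ is the infimum of $z$ on a nonconstant profile, Eq. (5) reads
$$
u^2=2x^2I(x). \tag{12}
$$

Equations (7) and (8) give, for $1\le x\le x_\delta$,
$$
tx(1+b)=\left[d+\ln x-\zeta(x-1)+O(\zeta^2x^2)\right]\left[1-g\zeta x+O(\delta\zeta x)\right].
$$
Multiply by $x^{-4}$ and integrate. For $\Lambda$ large, depending on $\delta$,
$$
tI(x_\delta)=\frac d3+\frac19-\frac t2-\zeta\left[\frac16+g\left(\frac d2+\frac14\right)\right]+O\big(\delta\zeta(1+d)\big). \tag{13}
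$$
If $\Pi(\zeta)=P_*$, then $d=\Lambda K(\zeta)=t[1+g\zeta+O(\delta\zeta)]$, and
$$
tI(x_\delta)=\frac19-\frac t6-\zeta\left[\frac16+g\left(\frac t6+\frac14\right)\right]+O(\delta\zeta). \tag{14}
$$
The right side vanishes at $t=\frac23-(1+\frac{13}6g)\zeta+O(\delta\zeta)$, that is, at
$$
\zeta=z_0-\left(\tfrac32+\tfrac{13}4g\right)z_0^2+O(\delta z_0^2). \tag{15}
$$
By Eq. (7), this fugacity corresponds to the vacancy density $v_J+O(\delta z_0^2)$.

*Part (a).* Normalize $G(\mu_\delta)=0$. Let $P_*$ range between the values of $\Pi$ at $t=3/4$ and at $t=1/2$, so that $P_*=\ln\Lambda+O(1)$. Let $G_-$ and $G_+$ be the minima of $G$ over $\mu\le\mu_\delta$ and $\mu\ge\mu_\delta$. Both are continuous in $P_*$.

On any compact range of $\mu$ we have $\Pi\ge\Lambda K\gg P_*$, whereas $\Pi\to0$ as $\mu\to-\infty$. Hence $G_-$ is negative and is attained at a root of $\Pi=P_*$, whose density tends to zero with $\Lambda^{-1}$. Since $b\ge-1$ wherever $P\le P_*$, we also have $G_-\ge-e^{2\mu_\delta}/2$.

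The minimum $G_+$ is either zero or is attained at a root $\zeta$ of $\Pi=P_*$. Such a root has $t$ of order one, and by Eq. (14),
$$
G=-e^{2\mu}I(x_\delta)=-e^{2\mu}\left[\frac1{9t}-\frac16+O(\zeta)\right].
$$
At one end of the range of $P_*$ there is a root with $t=1/2$. Then $G_+$ is negative and of order $\Lambda^2$, so $G_+<G_-$. At the other end, every root has $t\ge3/4-o(1)$, so $G_+=0>G_-$. Thus $G_+=G_-$ for some intermediate $P_*$.

The two minimizers nearest to $\mu_\delta$ on either side are then joined by an orbit of Eq. (5). Along it $P<P_*$, so $b>-1$, and integrating Eq. (5) from the gas side gives $u^2<1$. Equation (12) now gives $I(x_\delta)=O(\zeta^2)$ for every fixed $\delta$. Equations (14) and (15) complete the proof of (a).

*Part (b).* Consider a nonconstant profile on which $z$ ranges from $\zeta$ to $\zeta x_+$. The hypothesis implies $t\le3/4$. Since $u$ vanishes at both ends of the range, Eq. (5) gives
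$$
\Pi(\zeta)\le P_*\le\Pi(\zeta x_+). \tag{16}
$$
For $z\le z_\delta$, write $\Pi=\Pi_0+\Lambda\kappa z\cdot o(z)$, where $\Pi_0=P+\Lambda\kappa z(1+gz)$. This smooth part obeys
$$
d\Pi_0/d\ln z=-\rho+tx(1+2gz). \tag{17}
$$
There are three cases.

(i) *The profile extends beyond $z_\delta$.* Equation (12) and $|u|\le1$ give $I(x_\delta)\le\frac12x_\delta^{-2}\le3\delta\zeta$.

(ii) *It does not, and $tx_+>1.1$.* By Eq. (17), $\Pi_0$ increases on $[x_+,x_\delta]$. Together with Eq. (16), this gives $b\le3\delta\zeta x$ there. Since $I(x_+)=0$, we again have $I(x_\delta)\le3\delta\zeta$.

In both cases $d\ge\Lambda K(\zeta)$, by Eq. (16). The lower bound supplied by Eq. (13) increases with $d$, so the right side of Eq. (14) is at most $O(\delta\zeta)$. Hence $\zeta$ is at least the value in Eq. (15). For $\delta\ll\epsilon$, this contradicts the hypothesis.

(iii) *$tx_+\le1.1$.* Here $z=O(\Lambda^{-1})$ on the whole profile. By Eq. (17),
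$$
\Pi_0(\zeta x)-\Pi_0(\zeta)=-\ln x+t(x-1)+O\big(\zeta(x-1)\big).
$$
The function $-\ln x+t(x-1)$ is convex and vanishes at $x=1$. For $t\le3/4$ it is below $-0.03$ at both $x=1.4$ and $x=1.1/t$. It is therefore at most $-0.03\min(x-1,1)$ on $[1,1.1/t]$.

Since $\Pi-\Pi_0=o(\Lambda^{-1})$, Eq. (16) forces $x_+-1=o(\Lambda^{-1})$. The density thus varies by $o(\Lambda^{-2})$. If $K$ is continuously differentiable up to $z=0$, then $\Pi$ is strictly decreasing in $z$ on this range, and Eq. (16) forces $x_+=1$. ∎

### C. The phase diagram

The constant $g$ cancels when two attractions are compared. Theorem 1 thus gives a result with no unknown parameter:
$$
\boxed{\;\rho_+(0)-\rho_+(J)=\frac{16(\pi-1)^2}{9\Lambda^2}\,\left(e^J-1\right)+o(\Lambda^{-2})\;} \tag{18}
$$
Every fixed attraction moves the dense boundary of the coexistence region inward. A sufficiently strong attraction must move it outward again.

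**Theorem 2 (re-entrance).** *Choose any $J_1>0$, and fix the mean density at $\bar\rho=1-v_{J_1}$. For diagonal profiles of Eq. (2), the following hold.*

1. *For each fixed $J$ with $0\le J<J_1$, and large $\Lambda$, the density $\bar\rho$ lies between coexisting gas and liquid densities.*
2. *For each fixed $J>J_1$, and large $\Lambda$, every stationary profile is mixed, in the sense of Theorem 1(b).*
3. *For every $J>J_2$, no single-phase state exists. Here*
$$
\sinh^4(J_2/2)=\frac1{1-(2\bar\rho-1)^8},\qquad J_2=\tfrac12\ln\Lambda+O(1).
$$

*Proof.* Equation (11) gives $v_J-v_{J_1}=4(e^J-e^{J_1})z_0^2$. For $J<J_1$, Theorem 1(a) then gives $\rho_-<\bar\rho<\rho_+$.

For $J>J_1$, a profile with mean vacancy density $v_{J_1}$ takes values at least that small, up to an arbitrarily small error. Theorem 1(b) therefore applies.

For $J>J_2$, the density $\bar\rho$ lies in the gap (1). Any state in local equilibrium must then contain both gas and liquid. ∎

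At one fixed large activity and one fixed density, raising $J$ from zero thus takes the system through the sequence phase separated, mixed, phase separated. This is the sequence simulated in Ref. [5].

## V. Role of Density

Attraction acts in the opposite way on the dilute side. At low density $K=\rho[1+O(\rho)]$. The upper bound follows by taking $\psi=0$ in the variational formula. The lower bound follows from the first flow of Step 3, applied to a tagged particle that avoids the other particles.

The interface of Theorem 1 has $P_*=-\ln z_0-2J+\frac23+o(1)$. Equation (3) then gives
$$
\Lambda\rho_-=\ln\frac{3\Lambda}{2(\pi-1)}+\frac23-2J+o(1). \tag{19}
$$
Attraction therefore lowers both coexisting densities. It promotes phase separation in a dilute system and suppresses it in a dense one. At half filling, a phase-separated state exists for every fixed $J$ once $\Lambda$ is large, in line with the small-$\omega$ simulations of Ref. [5].

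The spinodal gives a check that does not depend on the diagonal geometry. For long-wavelength perturbations in any direction, Eq. (2) reduces to $\mathbf j=-(\sigma/\rho)\nabla\Pi$. The dense uniform state becomes unstable at $\Lambda_s=\rho/(z\,\partial_zK)$. If Eq. (8) may be differentiated, which we have not proved for $J>0$, then
$$
\frac{\Lambda_s(\rho,J)}{\Lambda_s(\rho,0)}=1+4(e^J-1)(1-\rho)+o(1-\rho).
$$
At fixed density, more activity is then needed to destabilize the attractive liquid.

## VI. Discussion

(i) The mechanism follows from Eqs. (7) and (8). Activity fixes the vacancy fugacity of the liquid through $K$, which is independent of $J$ to second order. At that fugacity, attraction stores an additional vacancy density $4(e^J-1)z_0^2$ in bound pairs. The liquid can then absorb vacancies that would otherwise form a gas phase. No effective repulsion between particles is needed.

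(ii) The two-vacancy property holds at every $p$. Attraction multiplies all hopping rates out of a contact configuration by $e^{-J}$ and changes no other rate. This suggests that the mechanism also operates at strong propulsion, but we have not proved that it does.

(iii) The Proposition is a rigorous statement about the lattice gas. Theorems 1 and 2 are rigorous statements about stationary diagonal solutions of Eq. (2). For $J>0$, that equation is derived from local equilibrium and is not a proved limit theorem. We have not addressed the dynamical stability of the profiles or the binodals of other interface orientations.

(iv) Our re-entrance occurs as $p\to1$, in a density window of width of order $\Lambda^{-2}$ near close packing. The simulations of Ref. [5] concern the critical line at $p=0.05$ and half filling. The weak-propulsion limit suppresses critical fluctuations, so our results neither confirm nor exclude the continuously varying exponents reported there.

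## VII. Conclusion and Outlook

We have obtained exact coexistence conditions for diagonal interfaces in the weakly propelled IRTP model, at arbitrary nearest-neighbor attraction. At large activity they yield both binodals, Eqs. (11) and (19). They also show that attraction first suppresses and then restores phase separation, with the explicit shift (18). To our knowledge, this is the first derivation of this re-entrance that uses no closure approximation.

Equation (6) reduces the rest of the weak-propulsion phase diagram to the pressure and self-diffusion of the passive lattice gas. Accurate values of $D_s$ at intermediate densities would decide whether the critical line is also re-entrant in this limit.
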